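\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NW}{\mathrm{NW}}
\newcommand{\one}{\mathbf{1}}

\allowdisplaybreaks

\title{\bf A Sharp Characterization of Maximum Nash Welfare \\ Without Welfarism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that indivisible goods are allocated by maximizing an objective that depends in an arbitrary way on the allocation and on the utilities it yields.
We show that if every maximizer is envy-free up to one good, then every maximizer has maximum Nash welfare.
The objective need not be welfarist, continuous, or monotone.
For $n$ agents, profiles with $n+2$ goods suffice, and this number is optimal.
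For increasing welfarist objectives, we also determine all functions~$k$ for which envy-freeness or proportionality up to $k(m)$ out of $m$ goods characterizes maximum Nash welfare.
\end{abstract}

\section{Introduction} \label{sec:intro}

A common way to divide resources among several agents is to fix an objective and select an allocation that maximizes it \citep{Moulin03}.
When the resources are \emph{indivisible} goods and utilities are additive, one objective stands out.
\citet{CaragiannisKuMo19} proved that the \emph{maximum Nash welfare (MNW)} rule, whose objective is the product of the agents' utilities, guarantees \emph{envy-freeness up to one good (EF1)}: no agent prefers another agent's bundle to her own once a suitable good is taken out of it.

Does any other objective offer the same guarantee?
\citet{Suksompong23} showed that the answer is negative for \emph{additive welfarist} objectives, which sum an increasing differentiable function of each agent's utility.
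\citet{YuenSu23} extended this to \emph{welfarist} objectives, that is, functions of the utility vector, provided that they are continuous and increasing.
Under the same assumptions, \citet{CelineSuTe26} recently replaced EF1 by envy-freeness or proportionality up to $k$ goods, for any fixed~$k$.\footnote{Restricted domains have also been studied. \citet{CelineSuYu24} considered additive welfarist rules on several classes of profiles, and \citet{BrandlSuTe26} characterized MNW for binary utilities by combining EF1 with further axioms.}
All three results assume that the objective is monotone, is continuous, and sees nothing but utilities, and all three proofs use profiles with arbitrarily many goods.
They therefore do not cover objectives with lexicographic priorities, objectives that reward balanced bundle sizes or favor giving certain goods to certain agents, or objectives tailored to the number of goods at hand.

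In this note, we remove all of these restrictions.
Fix $n$ agents and any $m\ge n+2$ goods, and rank the pairs consisting of an allocation and a utility vector in any way whatsoever.
We show that if the top-ranked allocations are always EF1, then the ranking must prefer a larger Nash product to a smaller one (Theorem~\ref{thm:main}).
In particular, efficiency, continuity, and welfarism need not be assumed.
The statement fails for $m = n+1$, and it fails if EF1 is relaxed to envy-freeness up to two goods.
We then return to increasing welfarist objectives, still without continuity, and allow the number~$k$ of removable goods to depend on~$m$.
Here we find exactly which functions $k(m)$ characterize MNW (Theorem~\ref{thm:k}).
For example, every sublinear function does, whereas no function of the form $\lceil\varepsilon m\rceil+1$ with $\varepsilon>0$ does.

\section{Preliminaries} \label{sec:prelim}

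There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents and a set $G$ of $m\ge n$ goods.
A \emph{profile} $u$ specifies a value $u_i(g)\ge0$ for each agent~$i$ and good~$g$, and $u_i(G') = \sum_{g\in G'}u_i(g)$ for $G'\subseteq G$.
An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $G$ into possibly empty bundles, and its \emph{utility vector} is $u(A) = (u_1(A_1),\dots,u_n(A_n))$.
The \emph{Nash product} of a vector~$x$ is $\NW(x) = x_1\cdots x_n$, and an \emph{MNW allocation} is one that maximizes $\NW(u(A))$.
We write $\one$ for the all-ones vector, and $x\gg y$ if $x_i>y_i$ for all~$i$.

For a positive integer~$k$, an allocation~$A$ is \emph{EF$k$} if for all $i,j\in N$, there is a set $B\subseteq A_j$ of at most $k$ goods with $u_i(A_i)\ge u_i(A_j\setminus B)$.
It is \emph{PROP$k$} if for all $i\in N$, there is a set $B\subseteq G\setminus A_i$ of at most $k$ goods with $u_i(A_i\cup B)\ge u_i(G)/n$.
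As in the earlier characterizations, we impose requirements only on \emph{positive-admitting} profiles, those in which some allocation has a positive Nash product.
In such a profile, every MNW allocation is EF1 \citep{CaragiannisKuMo19}.

Given $N$ and $G$, an \emph{outcome} is a pair $(A,u(A))$, where $A$ is an allocation and $u$ is a positive-admitting profile.
A \emph{ranking} is a complete and transitive relation~$\succeq$ on the outcomes, with strict part~$\succ$.
An allocation~$A$ is \emph{optimal} in~$u$ if $(A,u(A))\succeq(B,u(B))$ for every allocation~$B$.
Any objective of the form $W(A,u(A))$ defines a ranking.
As a special case, a \emph{welfare ordering} is a complete and transitive relation on $[0,\infty)^n$; it ranks outcomes by their utility vectors, for all~$m$ at once.
A welfare ordering is \emph{increasing} if $x\gg y$ implies $x\succ y$, and \emph{additive} if it compares vectors by $\sum_{i}f(x_i)$ for some function $f\colon[0,\infty)\to[-\infty,\infty)$.

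\section{The Results} \label{sec:results}

\subsection{Arbitrary Rankings}

Our main result makes no assumption on the ranking.\footnote{Statement (a) has to concern every optimal allocation, as the ranking that ties all outcomes shows. For increasing welfare orderings, one optimal allocation is enough; see Theorem~\ref{thm:k}.}

\begin{theorem}
\label{thm:main}
Fix $n\ge2$ agents and $m\ge n+2$ goods.
For any ranking~$\succeq$, the following are equivalent:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item In every positive-admitting profile, every optimal allocation is EF1.
\item In every positive-admitting profile, every optimal allocation is an MNW allocation.
\item For all outcomes $(A,x)$ and $(B,y)$ with $\NW(x)>\NW(y)$, we have $(A,x)\succ(B,y)$.
\end{enumerate}
If $m\in\{n,n+1\}$, then (a) does not imply (b), even for increasing additive welfare orderings.
\end{theorem}

The main task is to derive (c) from (a).
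Without continuity we cannot pass to limits in the ranking, and without monotonicity we cannot rule out wasteful allocations.
We therefore take a finite grid of outcomes, and look at those that are ranked at least as high as all grid outcomes with Nash product at most some threshold~$T$.
As the grid is refined, EF1 forces these outcomes to accumulate everywhere on the level set $\NW=T$.
From a well-chosen point of this level set, $n-1$ further steps lead exactly to the desired outcome.

We begin with the profiles that drive the argument, which adapt those of \citet{Suksompong23} and \citet{YuenSu23}.
Let $A$ be an allocation, let $z\in[0,\infty)^n$ satisfy $z_\ell=0$ whenever $A_\ell=\emptyset$, and let $i\ne j$ be agents with $a:=|A_j|\ge2$.
For $\eta>0$ and $g\in A_j$, define the following \emph{test profiles}:
\begin{itemize}[itemsep=0pt]
\item In $u^0$, each agent~$\ell$ values each good in $A_\ell$ at $z_\ell/|A_\ell|$, agent~$i$ values each good in $A_j$ at $z_i/(a-1)$, and all other values are~$0$.
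\item The profile $u^\eta$ is obtained from $u^0$ by adding $\eta^2$ to $i$'s value for each good in~$A_j$.
\item If $z_j>0$ and $\eta$ is small, $u^{\eta,g}$ is obtained from $u^\eta$ by subtracting $(a-1)\eta$ from $j$'s value for~$g$ and adding $\eta$ to her value for each other good in~$A_j$.
\end{itemize}
In both $u^\eta$ and $u^{\eta,g}$, the allocation $A$ has utility vector~$z$ and is not EF1, because $i$ values any $a-1$ goods of~$A_j$ at more than~$z_i$.

\begin{lemma}
\label{lem:test}
The test profiles have the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item In $u^0$, every allocation has Nash product at most $\NW(z)$.
If $\NW(z)>0$, equality holds exactly for $A$ and for the allocations obtained from~$A$ by moving one good from $j$ to~$i$.
\item If $\NW(z)>0$ and $\eta$ is small enough, then in $u^{\eta,g}$, moving $g$ from $j$ to~$i$ yields a Nash product above $\NW(z)$, and every allocation other than this one and~$A$ has Nash product below $\NW(z)$.
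\end{enumerate}
\end{lemma}

\begin{proof}
In $u^0$, an allocation that leaves $q$ goods of $A_j$ with $j$ has Nash product at most
\[
\NW(z)\cdot\frac qa\cdot\left(1+\frac{a-q}{a-1}\right) = \NW(z)\cdot\left(1-\frac{(a-q)(a-q-1)}{a(a-1)}\right).
\]
If $\NW(z)>0$ and $q>0$, this bound is attained exactly when the other goods of $A_j$ go to~$i$ and all goods outside $A_j$ stay in place.
This proves (i).
For (ii), it remains by continuity to consider moving one good from $j$ to~$i$.
Agent~$i$ then has utility $\frac{a}{a-1}z_i+\eta^2$.
Agent~$j$ has utility $\frac{a-1}{a}z_j+(a-1)\eta$ if the good is~$g$, and $\frac{a-1}{a}z_j-\eta$ otherwise.
\end{proof}

Motivated by (i), we define a \emph{transfer} from $j$ to~$i$ as the following operation on a pair $(A,z)$ with $a=|A_j|\ge2$: move one good from $A_j$ to~$A_i$, multiply $z_i$ by $a/(a-1)$, and divide $z_j$ by the same factor.
A transfer preserves the Nash product as well as the giver's \emph{average} $z_j/|A_j|$.

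For the next four lemmas, assume that $d:=m-n\ge2$ and that $\succeq$ satisfies~(a).
Fix an outcome $(B^*,y)$, a number $T$ with $\NW(y)<T<1$, and an integer $K>\max\{2^d,y_1,\dots,y_n\}$.
For each positive integer~$L$, let
\[
\Lambda_L = \tfrac1L\mathbb{Z}+\{0,\pm y_1,\dots,\pm y_n\},
\]
and define three finite sets of outcomes:
\begin{itemize}[itemsep=0pt]
\item $X_L$ consists of the outcomes $(A,z)$ with $z_\ell\in\Lambda_L$ and $z_\ell\le K|A_\ell|$ for all $\ell\in N$;
\item $F_L$ consists of the outcomes in $X_L$ with Nash product at most~$T$, and so contains $(B^*,y)$;
\item $H_L$ consists of the outcomes in $X_L$ that are ranked at least as high as every outcome in~$F_L$.
\end{itemize}
Limits in~$L$ are always taken along some sequence of integers tending to infinity.
Let $Y$ be the set of pairs $(A,z)$ such that $z^L\to z$ for some outcomes $(A,z^L)\in H_L$, and let $Z$ be the set of pairs in~$Y$ with $\NW(z)=T$.
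Both sets are compact.
Finally, an \emph{$L$-profile} is a positive-admitting profile in which each agent values every good at no more than~$K$ and every set of goods at a number in~$\Lambda_L$.
All outcomes of an $L$-profile belong to~$X_L$.

\begin{lemma}
\label{lem:improve}
Let $(A,z^L)\in H_L$ and $z^L\to z$.
Let $u$ be a profile in which no good is valued above~$K$, $u(A)=z$, and $A$ is not EF1.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item There are $L$-profiles $u^L\to u$ with $u^L(A)=z^L$.
\item For any such $L$-profiles, there is an allocation $B\ne A$ such that, along a subsequence, $(B,u^L(B))$ belongs to $H_L$ and is ranked strictly above $(A,z^L)$.
Moreover, $(B,u(B))\in Y$ and $\NW(u(B))\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix an agent~$\ell$.
For $g\notin A_\ell$, let $u^L_\ell(g)$ be the smallest positive multiple of $1/L$ that is at least $u_\ell(g)$.
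Since $0\le z^L_\ell\le K|A_\ell|$, we can change her values on~$A_\ell$ by at most $|z^L_\ell-z_\ell|$ each so that they lie in $[0,K]$ and sum to~$z^L_\ell$.
As long as two of these values are not multiples of~$1/L$, raise one and lower the other at the same rate until one of them is.
This changes each value by less than $1/L$ in total and keeps it in $[0,K]$.
At most one of $\ell$'s values now lies outside $\frac1L\mathbb{Z}$, so her value for any set lies in $\frac1L\mathbb{Z}+\{0,z^L_\ell\}\subseteq\Lambda_L$.

Every agent values some good positively in~$u^L$: if $A_\ell=G$, then $z^L_\ell>0$ because $(A,z^L)$ is an outcome.
Also, for any two agents, every good is valued positively by at least one of them.
By Hall's theorem, $u^L$ is positive-admitting.

(ii) A violation of EF1 consists of finitely many strict inequalities, so $A$ is not EF1 in $u^L$ for large~$L$.
By (a), some allocation~$B$ satisfies $(B,u^L(B))\succ(A,z^L)$, and along a subsequence $B$ does not depend on~$L$.
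The outcome $(B,u^L(B))$ lies in~$X_L$ and is ranked strictly above all of~$F_L$.
Hence it lies in $H_L$ but not in~$F_L$, which means that its Nash product exceeds~$T$.
Now let $L\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:transfer}
The set $Z$ is nonempty.
If $(A,z)\in Z$, $i\ne j$, and $z_i<K(|A_j|-1)$, then some transfer from $j$ to~$i$ leads to a pair in~$Z$.
If in addition $z_j<K$, then every transfer from $j$ to~$i$ does.
\end{lemma}

\begin{proof}
A top-ranked element of $F_L$ belongs to~$H_L$, so $Y$ contains a pair $(A,z)$ with $\NW(z)\le T$.
We claim that $z_i<K(|A_j|-1)$ for some $i\ne j$.
Take an agent $\ell$ with $z_\ell<1$.
If another agent holds at least two goods, let $j$ be that agent and let $i=\ell$.
Otherwise $|A_\ell|\ge d+1\ge3$ and $z_i\le K$ for all $i\ne\ell$, so we can take $j=\ell$.
For small~$\eta$, Lemma~\ref{lem:improve} now applies to the test profile~$u^\eta$ and gives an allocation with Nash product at least~$T$.
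Letting $\eta\to0$ and using Lemma~\ref{lem:test}(i), we get $\NW(z)\ge T$.
Thus $(A,z)\in Z$.

Next, let $(A,z)\in Z$ and $z_i<K(|A_j|-1)$.
Apply Lemma~\ref{lem:improve} to~$u^\eta$.
The same allocation $B\ne A$ arises for a sequence of values $\eta\to0$, so $(B,u^0(B))\in Y$ and $\NW(u^0(B))\ge T$.
By Lemma~\ref{lem:test}(i), this pair results from a transfer from $j$ to~$i$, and it belongs to~$Z$.
If $z_j<K$, we may use $u^{\eta,g}$ in place of $u^\eta$ for any $g\in A_j$, and Lemma~\ref{lem:test}(ii) shows that the transferred good is~$g$.
\end{proof}

Call an allocation a \emph{star with center~$c$} if agent $c$ holds $d+1$ goods and every other agent holds one.
Let $\alpha=2d/(d+1)$ and $\beta=(d+1)/d$.
Note that $\alpha\ge4/3$, $1<\beta<2$, and $\alpha\beta=2$.

\begin{lemma}
\label{lem:loops}
Let $(S,z)\in Z$, where $S$ is a star with center~$c$ and $2m\cdot\max_\ell z_\ell<K$.
Let $j\ne c$ and $\lambda\in\{1/\alpha,\beta\}$, and obtain $z'$ from $z$ by multiplying $z_j$ by $\lambda$ and dividing $z_c$ by~$\lambda$.
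Then $(S,z')\in Z$.
\end{lemma}

\begin{proof}
All coordinates in this proof stay below~$K$, so Lemma~\ref{lem:transfer} allows every transfer.
For $\lambda=1/\alpha$, transfer a good from $c$ to~$j$ and then transfer it back.
This multiplies $z_j$ by $\frac{d+1}{d}\cdot\frac12=1/\alpha$.

For $\lambda=\beta$, first transfer $d$ goods from $c$ to~$j$.
This multiplies $j$'s utility by $d+1$ and gives a pair $(S',w)\in Z$, where $S'$ is a star with center~$j$.
We show that $d$ goods can now be moved from $j$ to~$c$ while dividing $j$'s utility only by~$d$.
Fix $h\in S'_j$ and a small $\eta>0$, and consider the following values, all others being~$0$:
\begin{itemize}[itemsep=0pt]
\item $j$ values $h$ at $\eta^2$ and each of the other $d$ goods in $S'_j$ at~$1$;
\item $c$ values $h$ at $2\eta$, each of the other $d$ goods in $S'_j$ at~$1$, and her own good at $d-1+\eta$;
\item each remaining agent $\ell$ values her own good at~$w_\ell$.
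\end{itemize}
Rescale the values of $j$ and of $c$ so that $S'$ has utility vector~$w$.
Then no good is valued above~$K$, and $S'$ is not EF1 for~$c$.
Lemma~\ref{lem:improve} gives an allocation $B\ne S'$ whose outcome lies in~$Y$ and has Nash product at least $T=\NW(w)$.

At $\eta=0$, the profile is a test profile with $a=d$ together with a worthless good~$h$.
Hence, for small~$\eta$, Lemma~\ref{lem:test}(i) shows that $B$ agrees with $S'$ on the goods other than~$h$, except that one of them may have moved from $j$ to~$c$.
Suppose that $h\notin B_c$.
If no other good has moved, then $j$ has lost $h$ and nobody has gained anything.
If another good has moved, then before rescaling, the product of the utilities of $c$ and $j$ is at most
\[
(d+\eta)(d-1+\eta^2)<(d-1+\eta)(d+\eta^2).
\]
In both cases the Nash product is below~$T$, a contradiction.
So $h\in B_c$.
Letting $\eta\to0$, we obtain a pair in~$Z$ in which $j$ holds $q\in\{d-1,d\}$ goods and has utility $qw_j/d$, agent $c$ has utility $dw_c/q$, and the other agents are unaffected.
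Transfer goods from $j$ to~$c$ until $j$ holds one good.
Her utility is then $w_j/d=\beta z_j$.

It remains to restore the allocation~$S$.
Transfer $d$ goods from $c$ to~$j$ to return to~$S'$, and then $d$ goods from $j$ to~$c$ to return to~$S$.
The two factors $d+1$ cancel.
\end{proof}

\begin{lemma}
\label{lem:level}
Let $A$ be an allocation with nonempty bundles, and let $z\in(0,\infty)^n$ satisfy $\NW(z)=T$.
If $K$ is sufficiently large, then $(A,z)\in Z$.
\end{lemma}

\begin{proof}
First, we find a star in~$Z$ whose utilities are bounded independently of~$K$.
Choose a pair in~$Z$ that minimizes the sum of the agents' averages, and let $c$ be an agent whose utility is below~$1$.
By Lemma~\ref{lem:transfer}, we can transfer goods to~$c$ until we reach a pair $(S,w)\in Z$ where $S$ is a star with center~$c$.
Indeed, at most $d$ transfers are needed and each of them at most doubles $c$'s utility, which therefore stays below $2^d<K$.
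The other agents' averages do not change.
For any $j\ne c$, we have $w_j\le K<Kd$, so Lemma~\ref{lem:transfer} allows a further transfer from $c$ to~$j$, followed by one from $j$ to~$c$.
Afterward, $j$'s average is $w_j/\alpha\le3w_j/4$, and $c$'s average is below~$2^d$.
By minimality, $w_j/4<2^d$.
Thus all coordinates of $w$ are below $2^{d+2}$.
Since $\NW(w)=T$, they are also bounded away from~$0$ independently of~$K$.

Second, we observe that some sequence of transfers turns any star into~$A$.
For each agent~$\ell$, mark one good $g_\ell\in A_\ell$, and deliver the marked goods one at a time.
If $g_\ell$ is the only good of its current holder, first give that holder a good from an agent who has at least two, choosing a good other than the latter agent's own marked good.
No agent ever loses her own marked good in this process, and once all marked goods are in place, the others can be transferred directly.
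Fix such a sequence for each of the finitely many stars.
The sequence for~$S$ multiplies the utilities by fixed factors whose product is~$1$, so it takes $(S,s)$ to $(A,z)$ for some $s$ with $\NW(s)=T$.

Third, we move from $(S,w)$ to $(S,s)$.
Fix $j\ne c$ and apply Lemma~\ref{lem:loops} repeatedly, with $\lambda=1/\alpha$ if currently $w_j>s_j$, and with $\lambda=\beta$ otherwise.
Then $\ln w_j$ eventually enters the interval $(\ln s_j-\ln\alpha,\ \ln s_j+\ln\beta]$ and stays there.
This interval has length $\ln2$, and each step on it adds $\ln\beta$ modulo $\ln 2$.
As $\beta$ is rational and $1<\beta<2$, the ratio $\ln\beta/\ln2$ is irrational, so the values of $w_j$ accumulate at~$s_j$.
Since $Z$ is closed, we can make $w_j=s_j$ while changing only $w_j$ and~$w_c$.
After doing so for all $j\ne c$, we also have $w_c=s_c$, because the Nash product is~$T$.

During the third step, each $w_j$ with $j\ne c$ remains in the smallest interval containing its initial value, $s_j/2$, and $2s_j$, while $w_c$ is determined by $\NW(w)=T$.
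Hence all vectors in that step, and in the fixed sequence from $(S,s)$ to $(A,z)$, are bounded independently of~$K$.
For large~$K$, Lemmas~\ref{lem:transfer} and~\ref{lem:loops} therefore apply throughout, and $(A,z)\in Z$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (c)~$\Rightarrow$~(b) is immediate, and (b)~$\Rightarrow$~(a) is the result of \citet{CaragiannisKuMo19}.
The claim for $m\in\{n,n+1\}$ follows from Lemma~\ref{lem:wave} below, since an allocation with nonempty bundles then has no bundle with more than two goods.

Assume (a), and let $(A^*,x)$ and $(B^*,y)$ be outcomes with $\NW(x)>\NW(y)$.
EF1 is unaffected by rescaling an agent's values, so after changing each agent's unit of utility in the ranking, we may assume that $x=\one$.
All bundles of $A^*$ are nonempty, and by renaming the agents we may assume that $|A^*_n|\ge2$.
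Fix $g\in A^*_n$.
For $t\in N$, let $A^t$ be the allocation obtained from $A^*$ by giving $g$ to agent~$t$; thus $A^n=A^*$.

We construct vectors $z^n,\dots,z^1$ and profiles $u^{(n-1)},\dots,u^{(1)}$ in this order, starting with $z^n=\one$.
Given $z^{t+1}$, take the test profile $u^{\eta,g}$ for the pair $(A^t,\one)$ with $j=t$ and $i=t+1$, and rescale each agent's values so that $A^{t+1}$ has utility vector $z^{t+1}$.
Call the result $u^{(t)}$, and let $z^t=u^{(t)}(A^t)$.
The vectors $z^t$ and $z^{t+1}$ differ only in coordinates $t$ and $t+1$.
By Lemma~\ref{lem:test}(ii), for small~$\eta$ we have $\NW(z^t)<\NW(z^{t+1})$, and every allocation other than $A^t$ and $A^{t+1}$ has Nash product below $\NW(z^t)$ in~$u^{(t)}$.
Moreover, $\NW(z^t)\to\NW(z^{t+1})$ as $\eta\to0$.
By choosing $\eta$ small enough at each stage, we can thus keep $\NW(z^t)$ above any finitely many previously determined numbers that lie below $\NW(z^{t+1})$.
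Consequently, we can ensure that $T:=\NW(z^1)$ satisfies $\NW(y)<T<1$, and that for every $t<n$,
\begin{equation}
\label{eq:gap}
\NW(u^{(t)}(B))<T\quad\text{for all allocations } B\notin\{A^t,A^{t+1}\}. \tag{$*$}
\end{equation}
With this~$T$, choose $K$ larger than all values in the profiles $u^{(t)}$, and large enough that $(A^1,z^1)\in Z$ by Lemma~\ref{lem:level}.

We show by induction on~$t$ that there are outcomes $(A^t,z^{t,L})\in H_L$ with $z^{t,L}\to z^t$ and $z^{t,L}_\ell=1$ for all $\ell<t$.
For $t=1$, this holds because $(A^1,z^1)\in Z$.
Given such outcomes for some $t<n$, take $L$-profiles $u^L\to u^{(t)}$ from Lemma~\ref{lem:improve}(i), and modify them as follows.
\begin{itemize}[itemsep=0pt]
\item Agent~$t$ holds $A^*_t\cup\{g\}$ in $A^t$, and $u^{(t)}_t(A^*_t)=z^{t+1}_t=1$.
Replace her values on $A^*_t$ by multiples of $1/L$ that sum to exactly~$1$ and converge to those in~$u^{(t)}$, and set $u^L_t(g)=z^{t,L}_t-1$.
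\item If $t=n-1$, also set $u^L_n(g)=1-z^{t,L}_n$.
\end{itemize}
The modified values converge to the corresponding values in $u^{(t)}$, which lie in $(0,K)$.
Each agent $\ell$ values every set at a number in $\frac1L\mathbb{Z}+\{0,\pm z^{t,L}_\ell\}\subseteq\Lambda_L$.
So for large~$L$, we still have $L$-profiles with $u^L(A^t)=z^{t,L}$.
Apply Lemma~\ref{lem:improve}(ii).
By \eqref{eq:gap}, the resulting allocation is $A^{t+1}$, and $z^{t+1,L}:=u^L(A^{t+1})$ completes the inductive step.

In the last step, the second modification also gives $z^{n,L}_n=1$, so $z^{n,L}=\one$.
Therefore, for some~$L$,
\[
(A^*,\one)\succ(A^{n-1},z^{n-1,L})\succeq(B^*,y),
\]
which proves (c).
\end{proof}

Theorem~\ref{thm:main} can also be read as an axiomatic characterization among \emph{all} rules.
Given a rule~$R$ that maps each positive-admitting profile on $N$ and $G$ to an allocation, say that $(R(u),u(R(u)))$ is \emph{revealed preferred} to $(B,u(B))$ for every $B\ne R(u)$.
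If this relation has no cycles, it extends to a linear order on the outcomes \citep{Szpilrajn30}, under which $R(u)$ is the only optimal allocation in~$u$.
Hence, for $m\ge n+2$, every EF1 rule with acyclic revealed preference returns MNW allocations.
Conversely, MNW has both properties if ties are broken by a fixed order on the allocations.

The theorem also yields the conclusion of \citet{Suksompong23} for an arbitrary function~$f$, using only two agents and four goods.
Indeed, if the additive ordering with function~$f$ satisfies~(a), then (c) says that $st>s't'$ implies $f(s)+f(t)>f(s')+f(t')$ for positive $s,t,t'$ and $s'\ge0$.
So $f$ is strictly increasing, and hence continuous at some $c>0$.
Comparing $(s,t)$ with $(st/c,c')$ as $c'\to c$ from either side gives $f(s)+f(t)=f(st/c)+f(c)$.
The function $p\mapsto f(ce^p)-f(c)$ is then additive and increasing, hence linear, and $f(x)=a\ln x+b$ for some $a>0$ and $b\in\mathbb{R}$.

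\subsection{Weaker Fairness Requirements}

Fix~$n$, and let $k(m)$ be a positive integer for each $m\ge n$.
We say that EF$k(m)$ \emph{characterizes MNW} if the following holds for every increasing welfare ordering: if for every~$m$, every positive-admitting profile with $m$ goods has at least one optimal allocation that is EF$k(m)$, then $\NW(x)>\NW(y)$ implies $x\succ y$.
We use the same terminology for PROP$k(m)$.

\begin{theorem}
\label{thm:k}
Fix $n\ge2$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item EF$k(m)$ characterizes MNW if and only if $\inf_m k(m)/m=0$ or $k(m)=1$ for some $m\ge n+2$.
\item PROP$k(m)$ characterizes MNW if and only if $\inf_m k(m)/m=0$.
\end{enumerate}
In all other cases, there is an increasing additive welfare ordering, with a function that is smooth on $(0,\infty)$, whose optimal allocations always meet the requirement but are not always MNW allocations.
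\end{theorem}

For constant~$k$ and continuous welfare functions, this recovers the characterization of \citet{CelineSuTe26}.
The negative part rests on a periodic perturbation of the logarithm.

\begin{lemma}
\label{lem:wave}
For each $\varepsilon>0$, there is $\delta>0$ such that the additive welfare ordering with
\[
f(x)=\ln x+\delta\cos(2\pi\log_2x),\qquad f(0)=-\infty,
\]
is increasing and has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $A$ is optimal in a positive-admitting profile, then its bundles are nonempty, and for all $i\ne j$ there is $g\in A_j$ with $u_i(A_j\setminus\{g\})\le(1+\varepsilon)u_i(A_i)$.
If $|A_j|\le2$, the factor $1+\varepsilon$ can be omitted.
\item For each $m\ge n$, there is a positive-admitting profile in which no optimal allocation is an MNW allocation.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(2x)=f(x)+\ln2$ and $|xf'(x)-1|\le10\delta$.
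Choose $\delta<1/10$ so small that $\mu:=(1+10\delta)/(1-10\delta)$ satisfies $2^\mu\le2+\varepsilon$.
In particular, $f$ is strictly increasing.

(i) All utilities in $A$ are positive; let $a=u_i(A_i)$.
The bundle $A_j$ cannot be split into two parts that $i$ both values above~$a$.
Otherwise, moving the part that $j$ values less to~$i$ would raise $i$'s term in the objective by more than $\ln2$ and lower $j$'s term by at most $\ln2$.
This settles the case $|A_j|\le2$.

In general, we may assume that $u_i(A_j)>0$.
As in \citet{CaragiannisKuMo19}, choose $g\in A_j$ with $v:=u_i(g)>0$ and $u_j(g)/u_j(A_j)\le v/u_i(A_j)$, and let $D=u_i(A_j\setminus\{g\})$.
If $D\le a$, we are done.
Otherwise, $v\le a<D$ by the previous paragraph.
Moving $g$ to~$i$ raises $i$'s term by at least $(1-10\delta)\ln(1+v/a)$ and lowers $j$'s term by at most $(1+10\delta)\ln(1+v/D)$.
By the optimality of~$A$ and the convexity of $t\mapsto(1+t)^\mu$ on $[0,1]$,
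\[
1+\frac va\le\left(1+\frac vD\right)^\mu\le1+(2^\mu-1)\frac vD.
\]
Hence $D\le(1+\varepsilon)a$.

(ii) Take distinct goods $g_1,\dots,g_n$.
Let $u_\ell(g_\ell)=1$ for all~$\ell$, $u_1(g_2)=\sqrt2$, and $u_2(g_1)=(1+\eta)/\sqrt2$, with all other values~$0$.
The only positive utility vectors are $\one$ and $(\sqrt2,(1+\eta)/\sqrt2,1,\dots,1)$.
The second has the larger Nash product.
However, the objective value of the first minus that of the second tends to $4\delta$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
For the negative part, suppose that $k(m)\ge2\varepsilon m$ for all~$m$, where $\varepsilon\in(0,1)$.
Let $A$ be optimal for the ordering in Lemma~\ref{lem:wave}, fix an agent~$i$, and let $a=u_i(A_i)$.
Let $V=u_i(G\setminus A_i)$, and let $M$ be $i$'s value for her best $k(m)$ goods outside~$A_i$ (or for all of them, if there are fewer).
Then $M\ge\varepsilon V$, and the lemma gives $V\le(n-1)(1+\varepsilon)(a+M)$.
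Therefore
\[
n(a+M)\ge\frac{V}{1+\varepsilon}+a+\varepsilon V\ge a+V,
\]
so $A$ is PROP$k(m)$.
Suppose further that $k(m)\ge2$ for all $m\ge n+2$.
If $m\le n+1$, then $A$ is EF1 by the lemma.
Otherwise $k(m)-1\ge\varepsilon m$.
Removing from $A_j$ the good given by the lemma, and then $i$'s best $k(m)-1$ remaining goods, leaves a value of at most $(1-\varepsilon)(1+\varepsilon)a\le a$.
So $A$ is EF$k(m)$.

For the positive part, let $\succeq$ be an increasing welfare ordering that satisfies the hypothesis.
We multiply and divide vectors coordinatewise.
Call $\rho\in(0,\infty)^n$ \emph{favorable} if $\gamma\rho z\succ z$ for all $\gamma>1$ and $z\in(0,\infty)^n$.
Products of favorable vectors are favorable, and so is any vector that is coordinatewise at least a favorable one.
It suffices to show that every $\rho$ with $\NW(\rho)>1$ is favorable.
Indeed, if $\NW(x)>\NW(y)$, we can write $x=\gamma\rho z$ with $\gamma>1$, $\NW(\rho)>1$, and $z\gg y$, and then $x\succ z\succ y$.

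\medskip
\noindent\emph{Case 1: $\inf_mk(m)/m=0$.}
We follow the approach of \citet{CelineSuTe26}, which uses identical goods and a chain of small steps, with strict inequalities taking the place of continuity.
Suppose first that $\sum_i1/\rho_i<n$, and fix $\gamma$ and~$z$.
Consider $m$ goods, each worth $n\rho_iz_i/m$ to agent~$i$.
For large~$m$, we can give every agent~$i$ more than $m/(n\rho_i)$ goods, which yields a utility vector $v\gg z$.
An allocation that is EF$k(m)$ or PROP$k(m)$ gives every agent at least $m/n-k(m)$ goods, and hence at most $m/n+nk(m)$ goods.
If $k(m)/m$ is small enough, its utility vector $w$ thus satisfies $w\ll\gamma\rho z$.
Some such allocation is optimal, so $\gamma\rho z\succ w\succeq v\succ z$, and $\rho$ is favorable.
Now, if $\NW(\rho)>1$, then for a large integer~$t$,
\[
\sum_{i\in N}\rho_i^{-1/t}=n-\frac{\ln\NW(\rho)}{t}+O(t^{-2})<n.
\]
Hence $\rho^{1/t}$ is favorable, and so is its $t$-th power~$\rho$.

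\medskip
\noindent\emph{Case 2: the requirement is EF1 for some $m\ge n+2$.}
For $i\ne j$, let $\rho_{ij}(s,t)$ be the vector with $s$ in coordinate~$i$, $t$ in coordinate~$j$, and $1$ elsewhere.
Fix $r\in\{1,2\}$, $\gamma$, and~$z$, and let $\eta>0$ be small.
For each $\ell\ne j$, take a good that $\ell$ values at~$z_\ell$.
Take $r+1$ further \emph{contested} goods, each worth $z_j/(r+1)$ to~$j$ and $z_i/r+\eta$ to~$i$.
All other values, including those for the remaining $m-n-r$ goods, are~$0$.
Since $z$ is attainable, some EF1 allocation has a utility vector $w\succeq z$.
By EF1, agent $j$ holds $q\le r$ contested goods in this allocation, and $i$ holds at most $\min\{q+1,r+1-q\}$ of them.

If $r=1$, then $w\ll\gamma\rho_{ij}(2,\frac12)z$, so $\rho_{ij}(2,\frac12)$ is favorable for all $i\ne j$.
If $r=2$, then $w\ll\gamma\rho_{ij}(\frac32,\frac23)z$ or $w\ll\sqrt\gamma\rho_{ij}(2,\frac13)z$.
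The quotient $\rho_{ij}(\frac32,\frac23)/\rho_{ij}(2,\frac13)=\rho_{ij}(\frac34,2)$ is at least $\rho_{ji}(2,\frac12)$, and is therefore favorable.
So $\gamma\rho_{ij}(\frac32,\frac23)z\succ w\succeq z$ in either event, which means that $\rho_{ij}(\frac32,\frac23)$ is favorable too.
By taking products, every vector with Nash product~$1$ whose coordinates have the form $2^p(3/2)^{p'}$ with $p,p'\in\mathbb{Z}$ is favorable.
These numbers are dense in $(0,\infty)$, so every $\rho$ with $\NW(\rho)>1$ is coordinatewise at least such a vector.
\end{proof}

The ordering in Theorem~\ref{thm:k} has to be increasing, and EF1 cannot be replaced by EF2 or PROP1 in Theorem~\ref{thm:main}.
To see this, score each utility vector by its Nash product, except that $\one$ receives the score~$1/2$.
This ordering prefers $(0.9,0.9,1,\dots,1)$ to~$\one$, so it does not always select MNW allocations.
If $A$ is optimal, then its utilities are positive, and no attainable vector other than $\one$ has a larger Nash product than $u(A)$.
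Whenever $i$'s envy toward $j$ survives the removal of any $t$ goods, the Nash product increases if we move to~$i$ the $t$ goods $g\in A_j$ with $u_i(g)>0$ that have the smallest ratios $u_j(g)/u_i(g)$.
A violation of EF2 would thus give two different vectors with a larger Nash product, and so would violations of EF1 by one agent toward two others.\footnote{If the two moves yield the same vector, then neither giver loses anything, and performing both moves yields a second vector.}
Hence $A$ is EF2, and $u_i(G)\le n\cdot u_i(A_i)+n\cdot\max_{g\notin A_i}u_i(g)$ for each~$i$, which is PROP1.

Finally, Theorem~\ref{thm:main} does not extend to objectives that also see each agent's value for every individual good she receives.
The lexicographic round-robin algorithm \citep{IgarashiKaSu24,KawaseMaSu26} maximizes such an objective and is EF1, but it is not Pareto optimal and so differs from MNW.
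We leave open whether EF1 and Pareto optimality together characterize MNW within this larger class.

\end{document}
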